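\documentclass[a4paper,11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\ma}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\begin{center}
{\bf\large MURPHY'S LAW FOR EFFECTIVE HIGHER SPIN CURVES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\noindent{\bf Abstract:}
We study the stratification of the moduli space of $r$-spin curves by the number of sections. The stratum with one section is known to be smooth. We prove that, for each fixed $r\geq 42$, every singularity defined over $\ov{\mathbb Q}$ already occurs on the strata with three sections. If the number of sections may vary, the same holds for every $r\geq 2$, in particular for theta characteristics. Murphy's law for smooth subcanonical space curves follows.}

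{\small\tableofcontents}

\section{Introduction}
This paper concerns the singularities of the loci of higher spin curves with a given number of sections.

An $r$-spin curve is a smooth curve $C$ with an $r$-th root $L$ of $\omega_C$. The moduli stack $\ma S^r_g$ of these pairs is \'etale over $\ma M_g$, and is stratified by the closed substacks
\[
\ma S^r_g(k)=\{(C,L): h^0(C,L)\geq k\}.
\]
In their work on moduli of roots, Caporaso, Casagrande and Cornalba point to this stratification as a source of open problems \cite[\S 4.2]{CCC}. A basic one is to describe its local structure.

The case $r=2$ is classical. Harris \cite{harris} bounded the codimension of $\ma S^2_g(k)$ by $\binom k2$, Teixidor \cite{teixidor} studied the first strata, and Nagaraj \cite{nagaraj} expressed their tangent spaces through Gaussian maps. Components of the expected codimension were constructed by Farkas \cite{farkas} and Benzo \cite{benzo}.

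For arbitrary $r$, Polishchuk \cite{poli} proved that the stack of pairs $(C,D)$, with $D$ effective and $rD$ canonical, is smooth. Thus $\ma S^r_g(1)$ is smooth away from $\ma S^r_g(2)$.

\bigskip
We show that two steps further on there is no restriction on the singularities at all. Theorem \ref{main} says that, for any fixed $r\geq 42$, the loci $\ma S^r_g(3)$ satisfy Murphy's law in the sense of Vakil \cite{vakil}: up to smooth factors, they exhibit every singularity defined over $\ov{\mathbb Q}$, nilpotents included. The same holds for any fixed $k\geq 3$ and $r\geq 4k+30$. Theorem \ref{all} gives Murphy's law for every $r\geq2$, with $k$ variable, and also for roots of powers of $\omega_C$.

Our starting point is Vakil's theorem on deformations of surfaces. We pass from a surface to a sufficiently ample curve on it, as Fantechi and Pardini \cite{FP} and Vakil do for Hilbert schemes. In their arguments the surface is embedded in projective space, and it is recovered from the equations of the curve. Three sections only give a map to the plane, and this cannot work there. Indeed, an immersed plane curve is unobstructed, so Brill--Noether loci of nets are smooth at such points. Any singularity must come from the condition $L^r\simeq\omega_C$.

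The new ingredient, Proposition \ref{lift}, exploits this condition. The obstruction to lifting sections of the powers of $L$ is a derivation of the section ring, and it kills the canonical forms. By Serre duality it vanishes as soon as all relative K\"ahler differentials of degree $r$ are exact. We prove this exactness for curves on suitable multiple planes, in a range independent of the surface. Three sections then carry the whole ring with them, and the ring determines the surface.

In the last section we deduce Murphy's law for intersections of three strata of differentials, each of which is smooth, and for smooth subcanonical curves in $\pr3$.

Our results leave open the case $k=2$, and the case of fixed $k$ with $r<42$. The constant $42$ is not claimed to be optimal. We also do not prove Murphy's law for the whole Hilbert scheme of space curves.

\subsection{Notation}
The ground field is $\C$. Curves and surfaces are projective and connected. For a line bundle $L$ on $X$ we write $L^j$ for its tensor powers and set
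\[
R(X,L)=\bigoplus_{j\geq0}H^0(X,L^j).
\]
The module of K\"ahler differentials of a graded algebra is graded so that $d$ preserves degrees. For Castelnuovo--Mumford regularity we refer to \cite[\S1.8]{laz}.

The letter $A$ denotes a local Artinian $\C$-algebra with residue field $\C$ and maximal ideal $\mathfrak m$. A \emph{small extension} is a surjection $A'\to A$ of such algebras with one-dimensional kernel. A subscript $A$ indicates a flat deformation over $A$, and $\Def(X)$ is the deformation functor of $X$. We use two standard facts about a smooth projective connected $X$.
\begin{enumerate}[\bf (F1)]
\item If every section of $L$ lifts to $L_A$, then $H^0(X_A,L_A)$ is free over $A$ and commutes with base change. This is always the case when $H^1(X,L)=0$.
\item If $N_A$ extends $L^m$, with $m\geq1$, then $L$ has an extension $L_A$ with $L_A^m\simeq N_A$, unique up to isomorphism. This holds because the sheaf of groups $1+\mathfrak m\ol_{X_A}$ is uniquely divisible.
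\end{enumerate}

\section{Roots with prescribed sections}
\subsection{The main theorems}
Let $0<l<r$, and let $g\geq2$ be such that $r$ divides $l(2g-2)$. We denote by $\ma S^{r,l}_g$ the stack of smooth curves $C$ of genus $g$ with a line bundle $L$ and an isomorphism $L^r\simeq\omega_C^l$. The locus $\ma S^{r,l}_g(k)$ where $h^0(L)\geq k$ is given its usual determinantal structure. We omit $l$ when it equals $1$.

By (F2), a deformation $C_A$ of $C$ determines a deformation $L_A$ of the root.

\begin{defi}
$\Def_L(C)$ is the subfunctor of $\Def(C)$ consisting of those $C_A$ for which every section of $L$ lifts to $L_A$.
\end{defi}

If $h^0(L)=k$, this functor is pro-represented by the complete local ring of $\ma S^{r,l}_g(k)$ at $(C,L)$, taken on an \'etale chart. In fact, the cohomology of $L_A$ is computed by a matrix $A^k\to A^{h^1(L)}$ with entries in $\mathfrak m$, and both conditions say that this matrix is zero.

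\begin{defi}
Two complete local $\C$-algebras have the same \emph{singularity type} if they become isomorphic after adjoining finitely many power series variables to each. A collection of schemes or Deligne--Mumford stacks satisfies \emph{Murphy's law} if, after extension of scalars to $\C$, the type of every closed point of every scheme of finite type over $\ov{\mathbb Q}$ occurs on some member of the collection.
\end{defi}

The type of a functor of Artin rings is that of its hull. It is preserved by smooth morphisms of functors. We shall use the following result.

\begin{thm}[{\cite[Main Theorem 1.1 and \S4]{vakil}}]\label{vakil}
Every singularity type defined over $\ov{\mathbb Q}$ is the type of $\Def(S)$ for some smooth surface $S$ with $\omega_S$ very ample and $H^1(S,\ol_S)=0$.
\end{thm}

Our main results are the following.

\begin{thm}\label{main}
Fix $k\geq3$ and $r\geq4k+30$. As $g$ varies, the loci $\ma S^r_g(k)\smallsetminus\ma S^r_g(k+1)$ satisfy Murphy's law. Every singularity type defined over $\ov{\mathbb Q}$ occurs at a point where $L$ is base point free.
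\end{thm}

\begin{thm}\label{all}
Fix $0<l<r$. As $g$ and $k$ vary, the loci $\ma S^{r,l}_g(k)\smallsetminus\ma S^{r,l}_g(k+1)$ satisfy Murphy's law.
\end{thm}

Both are proved in section \ref{proofs}.

\subsection{Lifting sections of the powers of a root}
\begin{prop}\label{lift}
Let $(C,L)$ be an $r$-spin curve, set $\ov R=R(C,L)$, and let $W\subset\ov R$ be a graded subspace. Assume that
\begin{equation}\label{span}
(\Omega_{\ov R/\C})_r=d(\ov R_r)+(\ov R\cdot dW)_r .
\end{equation}
Let $(C_A,L_A)$ be a deformation of the $r$-spin curve to which all homogeneous elements of $W$ lift. Then all sections of all the $L^j$, $j\geq0$, lift.
\end{prop}

\begin{proof}
We argue by induction on the length of the base. Let $A'\to A$ be a small extension with kernel $\C\varepsilon$. Suppose that $W$ lifts over $A'$ and that all of $\ov R$ lifts over $A$.

The sequence $0\to L^j\to L_{A'}^j\to L_A^j\to0$ gives an $A'$-linear connecting map $H^0(L_A^j)\to H^1(L^j)$. It kills $\mathfrak mH^0(L_A^j)$, so by (F1) it induces
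\[
o\colon\ov R_j\longrightarrow H^1(C,L^j).
\]
A section $u$ lifts over $A'$ if and only if $o(u)=0$.

To compute $o(u)$, lift $u$ over $A$, and then locally to sections $\tilde u_\alpha$ over $A'$. Write $\tilde u_\alpha-\tilde u_\beta=\varepsilon u_{\alpha\beta}$; then $o(u)$ is the class of $(u_{\alpha\beta})$. Multiplying local lifts, we find
\[
o(uv)=u\,o(v)+v\,o(u).
\]
Thus $o$ is a derivation, and factors through a degree preserving $\ov R$-linear map
\[
\tilde o\colon\Omega_{\ov R/\C}\longrightarrow\bigoplus_{j\geq0}H^1(C,L^j).
\]

By hypothesis $o(W)=0$. Moreover $o(\ov R_r)=0$, since $L_{A'}^r$ is the relative canonical bundle and canonical forms lift to every deformation. By \eqref{span}, $\tilde o$ vanishes in degree $r$. Hence, for $0\leq j\leq r$, $u\in\ov R_j$ and $v\in\ov R_{r-j}$,
\[
v\,o(u)=\tilde o(v\,du)=0\quad\text{in }H^1(C,\omega_C).
\]
Serre duality gives $o(u)=0$. For $j>r$ the group $H^1(C,L^j)$ is zero.
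\end{proof}

For $r=2$ and $W=\ov R_1$ the conclusion is automatic. The proposition gains its strength from the intermediate powers of $L$.

\section{Proof of the main theorems}\label{proofs}
We first prove an exactness statement for differentials on a surface, which will give \eqref{span}. Next we replace Vakil's surface with one whose canonical bundle has a root with exactly $k$ sections. Finally we compare the deformations of this surface with those of a curve on it.

\subsection{Differentials on a general multiple plane}
\begin{lemma}\label{exact}
Let $Y$ be a smooth surface with $H^1(\ol_Y)=0$ and $\omega_Y$ ample, whose canonical ring $T=R(Y,\omega_Y)$ is generated in degree $1$. Let $s_0,s_1,s_2\in T_1$ be general, and set $Q=\C[s_0,s_1,s_2]$. Then
\[
d\colon T_j\longrightarrow(\Omega_{T/Q})_j
\]
is surjective for $j\geq20$.
\end{lemma}

\begin{proof}
Embed $Y$ canonically in a projective space $\mathbb P$, with ideal sheaf $\ma I$ and conormal bundle $N^*$. By Kodaira vanishing, duality and the regularity of $Y$,
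\begin{equation}\label{van}
H^1(\ol_Y(j))=0\ \text{ for all }j,\qquad H^2(\ol_Y(j))=0\ \text{ for }j\geq2 .
\end{equation}
As $Y$ is projectively normal, $\ma I$ is $5$-regular.

The $s_i$ define a finite map $f\colon Y\to\pr2$. Set $\ma F=\Omega_{Y/\pr2}$; this is the sheaf associated with $\Omega_{T/Q}$. It suffices to show that, in
\[
T_j\stackrel{d}{\longrightarrow}(\Omega_{T/Q})_j\longrightarrow H^0(\ma F(j)),
\]
the second map is injective and the composition is surjective.

\medskip\noindent{\bf Step 1.} {\it The second map is injective for $j\geq12$.}

Set $U=T_1/\langle s_0,s_1,s_2\rangle$. Then $(\Omega_{T/Q})_j$ is the cokernel of the map $H^0(\ma I(j))\to U\otimes T_{j-1}$ given by differentiation. There is also an exact sequence
\[
0\to N^*\to U\otimes\ol_Y(-1)\to\ma F\to0,
\]
where injectivity holds because the two bundles have the same rank and $\ma F$ is torsion. So we must show that $H^0(\ma I(j))\to H^0(N^*(j))$ is onto. (Surjectivity statements of this kind are studied by Wahl in \cite{wahl}.)

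By regularity there is an exact sequence $\ma E_2\to\ma E_1\to\ma E_0\to\ma I\to0$, where $\ma E_i$ is a sum of copies of $\ol_{\mathbb P}(-5-i)$. Let $\ma K=\ker(\ma E_0\to\ma I)$. Since $\ma Tor_1(\ma I,\ol_Y)=\wedge^2N^*$, restriction to $Y$ gives
\[
0\to\wedge^2N^*\to\ma K_{|Y}\to\ma E_{0|Y}\to N^*\to0 .
\]
The bundle $\wedge^2N^*$ is a quotient of a sum of copies of $\ol_Y(-10)$, so $H^2(\wedge^2N^*(j))=0$ for $j\geq12$. The sheaf $\ma K_{|Y}$ is the quotient of $\ma E_{1|Y}$ by the image of $\ma E_{2|Y}$, so \eqref{van} gives $H^1(\ma K_{|Y}(j))=0$ for $j\geq9$. Therefore $H^0(\ma E_{0|Y}(j))\to H^0(N^*(j))$ is onto for $j\geq12$. By projective normality, sections of $\ma E_{0|Y}(j)$ lift to $\ma E_0(j)$, and Step 1 follows.

\medskip\noindent{\bf Step 2.} {\it The composition is surjective for $j\geq20$.}

The sheaf $\ma F(1)$ is the cokernel of the map from $\ol_Y^{\,3}$ to the bundle of $1$-jets of $\ol_Y(1)$ given by the $s_i$. This bundle has rank $3$ and is generated by $T_1$. By Kleiman's transversality theorem \cite{kleiman}, the map drops rank along a smooth curve $\Gamma\in|\ol_Y(4)|$, and nowhere by more than one. Thus $\ma F$ is a line bundle on $\Gamma$. Being ample, $\Gamma$ is connected. Put $\delta=\deg\ol_\Gamma(1)$, so that $\deg\omega_\Gamma=5\delta$.

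Let $Z$ be the ramification divisor of the finite map $f_{|\Gamma}$, so that the image of $f^*\Omega_{\pr2}$ in $\omega_\Gamma$ is $\omega_\Gamma(-Z)$. As $\Omega_{\pr2}(2)$ is globally generated, $\deg Z\leq7\delta$. The conormal sequence of $\Gamma\subset Y$ over $\pr2$, twisted by $j$, reads
\[
0\to\ol_\Gamma(j-4)\to\ma F(j)\to\omega_\Gamma(j)_{|Z}\to0 .
\]
We show that both ends are reached by $d$.

Let $\gamma\in T_4$ be the equation of $\Gamma$. For $u\in T_{j-4}$, the section $d(\gamma u)=u\,d\gamma$ is the image of $u_{|\Gamma}$. By \eqref{van}, restriction from $Y$ to $\Gamma$ is surjective in every degree. Hence $d(T_j)$ contains $H^0(\ol_\Gamma(j-4))$.

The map $T_j\to H^0(\omega_\Gamma(j)_{|Z})$ factors as
\[
T_j\to H^0(\ol_\Gamma(j))\to H^0(\ol_{2Z}(j))\stackrel{d}{\longrightarrow}H^0(\omega_\Gamma(j)_{|Z}).
\]
The second arrow is onto when $j\delta-14\delta>5\delta$, that is, for $j\geq20$. Near a point of multiplicity $m$ in $Z$, trivialize $\ol(1)$ by one of the $s_i$. The last arrow becomes the derivative $\C[t]/(t^{2m})\to(\C[t]/(t^m))\,dt$, which is onto. This finishes the proof.
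\end{proof}

\subsection{The model surface}\label{model}
Fix $k\geq3$ and a surface $S$ as in Theorem \ref{vakil}. Like Vakil, we use covers with very ample branch divisors to change the surface without changing its singularity type. Choose an odd integer $a\geq5$ such that
\begin{equation}\label{serre}
H^1(S,T_S\otimes\omega_S^{-j})=0\quad\text{for all }j\geq a-1 .
\end{equation}
This is possible by Serre duality and Serre vanishing.

Let $p\colon Y\to S$ be the double cover $y^2=b$, where $b$ is a general section of $\omega_S^{2a-2}$. Then $Y$ is smooth, $\omega_Y=p^*\omega_S^a$, and $p_*\ol_Y=\ol_S\oplus\omega_S^{1-a}$. All powers of $\omega_S$ have vanishing $H^1$, so $H^1(\ol_Y)=0$. The canonical ring $T$ of $Y$ has
\[
T_j=H^0(\omega_S^{ja})\oplus y\,H^0(\omega_S^{ja-a+1}).
\]
Since $\ol_S$ is $4$-regular with respect to $\omega_S$, the map $H^0(\omega_S)\otimes H^0(\omega_S^m)\to H^0(\omega_S^{m+1})$ is onto for $m\geq4$. Hence $T$ is generated in degree $1$, and Lemma \ref{exact} applies to $Y$.

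Choose general $s_0,\dots,s_{k-1}\in T_1$. Let $X\to\pr{k-1}$ be the base change of $(s_0:\dots:s_{k-1})\colon Y\to\pr{k-1}$ by the map which squares the coordinates. Denote by $L$ the pull-back of $\ol(1)$ to $X$, by $x_i\in H^0(L)$ the coordinates, and by $\pi\colon X\to S$ the natural map. Thus $L^2=\pi^*\omega_S^a$ and $x_i^2=s_i$. The divisors $\{s_i=0\}$ on $Y$ have simple normal crossings, so $X$ is smooth, and the ramification formula gives
\begin{equation}\label{can}
\omega_X\simeq L^{k+2}.
\end{equation}

The sheaves $\pi_*\ol_X$ and $\pi_*L$ are direct sums of powers of $\omega_S$. The summands correspond to the monomials $y^\epsilon\prod_{i\in I}x_i$, with $\epsilon\in\{0,1\}$ and $|I|$ even or odd respectively. In particular
\begin{equation}\label{push}
\pi_*\ol_X=\ol_S\oplus\bigoplus_\nu\omega_S^{-j_\nu},\qquad j_\nu\geq a-1 .
\end{equation}
So $X$ is connected, and $H^1(X,L^i\otimes\pi^*\omega_S^j)=0$ for all integers $i,j$. The same decomposition shows that
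\begin{equation}\label{ring}
R:=R(X,L)=T[x_0,\dots,x_{k-1}]/(x_i^2-s_i),
\end{equation}
where $T_j$ is placed in degree $2j$ and the $x_i$ in degree $1$. Hence $h^0(X,L)=k$. Set $P=\C[x_0,\dots,x_{k-1}]$ and $P'=\C[x_0,x_1,x_2]$, both polynomial rings mapping to $R$.

\begin{lemma}\label{props}
\begin{enumerate}[(i)]
\item $R$ is a free $P'$-module, with a homogeneous basis in degrees at most $k+5$.
\item The map $d\colon R_j\to(\Omega_{R/P})_j$ is surjective for $j\geq k+39$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sections $x_0,x_1,x_2$ have no common zero, and $R$ is Cohen--Macaulay because $H^1(L^j)=0$ for all $j$. So $R$ is finite and free over $P'$. By \eqref{can}, $\ol_X$ is $(k+5)$-regular with respect to $L$, which gives (i).

Let $\C[t]=\C[t_0,\dots,t_{k-1}]$ act on $T$ by $t_i\mapsto s_i$ and on $P$ by $t_i\mapsto x_i^2$. By \eqref{ring}, $R=T\otimes_{\C[t]}P$. Therefore
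\[
\coker(d\colon R\to\Omega_{R/P})=\coker(d\colon T\to\Omega_{T/\C[t]})\otimes_{\C[t]}P .
\]
The module $\Omega_{T/\C[t]}$ is a quotient of $\Omega_{T/Q}$. By Lemma \ref{exact}, the cokernel on the right lives in degrees at most $2\cdot19$ for the grading of $R$. The $\C[t]$-module $P$ has a basis in degrees at most $k$, and (ii) follows.
\end{proof}

\begin{lemma}\label{cover}
$\Def(X)$ and $\Def(S)$ have the same singularity type.
\end{lemma}

\begin{proof}
Let $\Def(\pi)$ be the functor of deformations $\pi_A\colon X_A\to S_A$, with both source and target varying. We show that its two projections are smooth. Fix such a $\pi_A$ and a small extension $A'\to A$.

Suppose first that a lifting $X_{A'}$ is given. By \eqref{serre} and \eqref{push}, the map $H^i(S,T_S)\to H^i(X,\pi^*T_S)$ is bijective for $i=1$ and injective for $i=2$. We can therefore use the usual costability argument (cf.\ \cite{horikawa}). The obstruction to lifting $S_A$ has the same image in $H^2(\pi^*T_S)$ as the obstruction to lifting $X_A$, so it vanishes. Once a lifting $S_{A'}$ is chosen, the obstruction to lifting $\pi_A$ lies in $H^1(\pi^*T_S)$. It is removed by changing $S_{A'}$ by an element of $H^1(T_S)$. So $\Def(\pi)\to\Def(X)$ is smooth.

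Suppose now that a lifting $S_{A'}$ is given. Set $G=L\otimes\pi^*\omega_S^{-(a-1)/2}$, so that $G^2=\pi^*\omega_S$ and $G^a=L$. Let $B$ be the canonical ring of $S$ with its degrees doubled. Our description of $\pi_*\ol_X$ and $\pi_*L$ gives
\[
R(X,G)=B[y,x_0,\dots,x_{k-1}]/(y^2-b,\ x_i^2-s_i),\qquad\deg y=2a-2,\quad\deg x_i=a .
\]
The $k+1$ relations form a regular sequence.

By (F2), $G$ extends to a square root $G_A$ of $\pi_A^*\omega_{S_A/A}$. By (F1), $R(X_A,G_A)$ is a flat deformation of $R(X,G)$, and the canonical rings $B_A$, $B_{A'}$ of $S_A$, $S_{A'}$ are flat deformations of $B$. Lifting the generators, we present $R(X_A,G_A)$ as the quotient of $B_A[y,x]$ by homogeneous liftings of the $k+1$ relations. Lift these further to $B_{A'}[y,x]$. As they reduce to a regular sequence, the quotient is flat over $A'$; it is also finite over $B_{A'}$. Taking $\Proj$ gives a lifting $X_{A'}\to S_{A'}$ of $\pi_A$. So $\Def(\pi)\to\Def(S)$ is smooth.
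\end{proof}

\subsection{From the surface to the curve}\label{curve}
Let $r\geq4k+30$ and $n=r-k-2$. Since $k\geq3$, we have
\begin{equation}\label{bounds}
r\geq k+39,\qquad n>3(k+5).
\end{equation}
Let $\phi\in R_n$ be general, and let $C\subset X$ be the smooth curve it defines. We continue to write $L$ for the restriction of $L$ to $C$. By \eqref{can} and adjunction, $(C,L)$ is an $r$-spin curve. Since $H^1(X,L^j)=0$ for all $j$, its section ring is $\ov R=R/(\phi)$. In particular $h^0(C,L)=k$, and $L$ is base point free.

\begin{lemma}\label{alllift}
Condition \eqref{span} holds with $W=\ov R_1$. Consequently, if $C_A\in\Def_L(C)(A)$, then $R(C_A,L_A)$ is a flat deformation of $\ov R$.
\end{lemma}

\begin{proof}
The quotient $\Omega_{\ov R/\C}/\ov R\,d\ov R_1$ equals $\Omega_{\ov R/P}$, which is a quotient of $\Omega_{R/P}$. By Lemma \ref{props} (ii) and \eqref{bounds}, its part of degree $r$ is spanned by exact differentials. Now apply Proposition \ref{lift} and (F1).
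\end{proof}

\begin{prop}\label{compare}
$\Def_L(C)$ and $\Def(X)$ have the same singularity type.
\end{prop}

\begin{proof}
Fix a basis $(e_\mu)$ of $R$ as in Lemma \ref{props} (i), with $e_0=1$. Let $\ma D(A)$ be the set of structures of graded commutative associative $P'\otimes A$-algebra on the module $R\otimes A$ which have unit $e_0$ and reduce to $R$. The structure constants of the products $e_\mu e_\nu$ exhibit $\ma D$ as the formal neighbourhood of a point in an affine scheme of finite type.

Let $\ma D^+(A)$ be the set of pairs $(R_A,\phi_A)$, where $R_A\in\ma D(A)$ and $\phi_A\in R_n\otimes A$ lifts $\phi$. The projection $\ma D^+\to\ma D$ is smooth. We shall complete it to a diagram of smooth morphisms
\[
\Def(X)\longleftarrow\ma D\longleftarrow\ma D^+\longrightarrow\Def_L(C).
\]

\medskip\noindent{\bf Step 1.} {\it The morphism $\ma D\to\Def(X)$.}

For $R_A\in\ma D(A)$, the scheme $X_A=\Proj R_A$ is finite and flat over $\pr2_A$ and deforms $X$. Let $L_A$ be the pull-back of $\ol(1)$; then $R(X_A,L_A)=R_A$. Since $H^1(\ol_X)=0$, extensions of line bundles on $X$ are unique. Hence $L_A^{k+2}\simeq\omega_{X_A/A}$.

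Let $X_{A'}$ lift $X_A$ over a small extension. By (F2), $L_A$ lifts to a root $L_{A'}$ of $\omega_{X_{A'}/A'}$. By (F1), $R(X_{A'},L_{A'})$ is flat over $A'$ and reduces to $R_A$. Lift $x_0,x_1,x_2$ and the $e_\mu$ to this ring, keeping $e_0=1$. By flatness and Nakayama's lemma, the lifted $e_\mu$ are a basis over $P'\otimes A'$. We obtain an element of $\ma D(A')$ lying over $R_A$ and $X_{A'}$. So the morphism is smooth.

\medskip\noindent{\bf Step 2.} {\it The morphism $\ma D^+\to\Def_L(C)$.}

To $(R_A,\phi_A)$ we attach the curve $C_A=\{\phi_A=0\}\subset X_A$. It is flat over $A$, and its section ring is $R_A/(\phi_A)$. By adjunction $L_A^r\simeq\omega_{C_A/A}$, so $L_A$ restricts to the deformation of the root. Thus $C_A\in\Def_L(C)(A)$.

To prove smoothness, let $C_{A'}\in\Def_L(C)(A')$ lift $C_A$. By Lemma \ref{alllift} and (F1), the ring $\ov R_{A'}=R(C_{A'},L_{A'})$ is flat over $A'$ and reduces to $R_A/(\phi_A)$. Lift to it the images of $x_0,x_1,x_2$ and of the $e_\mu$, keeping $e_0=1$. This gives a surjection of graded $P'\otimes A'$-modules
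\[
\psi\colon R\otimes A'\longrightarrow\ov R_{A'}
\]
which reduces to the projection $R_A\to R_A/(\phi_A)$. In degrees less than $n$, both sides are free over $A'$ of the same rank, so $\psi$ is bijective there.

Since $2(k+5)<n$, we may define
\[
e_\mu*e_\nu=\psi^{-1}\bigl(\psi(e_\mu)\psi(e_\nu)\bigr),
\]
and extend this product $P'\otimes A'$-bilinearly. It is commutative, has unit $e_0$, and makes $\psi$ multiplicative. The associator of three basis elements lies in $\ker\psi$ and has degree at most $3(k+5)<n$, so it is zero. In the same way, $*$ reduces to the product of $R_A$. We have found a lifting $R_{A'}\in\ma D(A')$ of $R_A$.

By flatness of $\ov R_{A'}$, the ideal $\ker\psi$ satisfies $\ker\psi\otimes_{A'}A=(\phi_A)$. Choose $\phi_{A'}\in\ker\psi$ of degree $n$ lifting $\phi_A$. By Nakayama's lemma it generates $\ker\psi$. Hence $(R_{A'},\phi_{A'})$ maps to $\Proj\ov R_{A'}=C_{A'}$, as required.
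\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a singularity type, choose $S$ by Theorem \ref{vakil}, and construct $X$ and $(C,L)$ as above. The root $L$ is base point free and has exactly $k$ sections. By Lemma \ref{cover} and Proposition \ref{compare}, $\Def_L(C)$ has the given type.
\end{proof}

\subsection{Roots of arbitrary order}
\begin{proof}[Proof of Theorem \ref{all}]
Set $r'=42r$ and $m=42l$. Apply the construction of \ref{curve} with $k=3$ and with $r'$ in place of $r$. We get an $r'$-spin curve $(C,L)$ such that $\Def_L(C)$ has a prescribed type. The line bundle $M=L^m$ satisfies $M^r\simeq\omega_C^l$, and $M_A=L_A^m$ on any deformation of $C$. It suffices to prove that
\[
\Def_M(C)=\Def_L(C).
\]
The inclusion $\supset$ follows from Lemma \ref{alllift}. For the other inclusion we check \eqref{span}, in degree $r'$, with $W=\ov R_m$. As \eqref{span} holds with $W=\ov R_1$, it is enough to see that
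\begin{equation}\label{last}
\ov R_{r'-1}\,dx_i\subset\ov R\cdot d\ov R_m\quad\text{for }i=0,1,2 .
\end{equation}

The ring $\ov R$ is generated over $P=\C[x_0,x_1,x_2]$ in degrees at most $8$, and $r'-1-m\geq8$. So $\ov R_{r'-1}=\ov R_{r'-1-m}\cdot P_m$, and \eqref{last} follows from the identity
\[
(\Omega_{P/\C})_{m+1}=P_1\cdot dP_m .
\]
To prove it, note that the left side is the sum of $dP_{m+1}$ and the kernel of contraction with the Euler field. This kernel is spanned by the forms $G(x_j\,dx_i-x_i\,dx_j)$ with $G\in P_{m-1}$. For such $G$, and for $H\in P_{m+1}$, we have
\[
G(x_j\,dx_i-x_i\,dx_j)=x_j\,d(x_iG)-x_i\,d(x_jG),\qquad m\,dH=\sum_jx_j\,d\Bigl(\frac{\partial H}{\partial x_j}\Bigr).
\]
Both lie in $P_1\cdot dP_m$. Proposition \ref{lift} now gives $\Def_M(C)\subset\Def_L(C)$.
\end{proof}

\section{Geometry of the strata}
\subsection{Consequences}
Applying Theorem \ref{main} to $\C[t]/(t^N)$, and to other suitable singularities, we get the following.

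\begin{cor}
Fix $r\geq42$. For every $N\geq1$ there is a genus $g$ such that $\ma S^r_g(3)$ has an irreducible component of generic multiplicity $N$. For suitable $g$, the locus $\ma S^r_g(3)\smallsetminus\ma S^r_g(4)$ has embedded components, or arbitrarily many components of distinct dimensions through one point.
\end{cor}

Set $e=(2g-2)/r$, and divide the markings of a curve in $\ma M_{g,3e}$ into three divisors $D_0,D_1,D_2$ of degree $e$. Let $\ma H_i\subset\ma M_{g,3e}$ be the locus where $\ol(rD_i)\simeq\omega$, with the scheme structure pulled back from the zero section of the relative Picard scheme. It is the inverse image of the stratum of abelian differentials with $e$ zeros of order $r$, and it is smooth by \cite{poli}.

\begin{cor}
Fix $r\geq42$. As $g$ varies, the intersections $\ma H_0\cap\ma H_1\cap\ma H_2$ satisfy Murphy's law.
\end{cor}

\begin{proof}
Take $(C,L)$ as in \ref{curve}, with $k=3$. A general basis of $H^0(L)$ has reduced and disjoint divisors $D_i$, whose points we mark. On a deformation inside $\ma H_0\cap\ma H_1\cap\ma H_2$, each $\ol(D_{i,A})$ is an $r$-th root of the canonical bundle extending $L$. By (F2) it is isomorphic to $L_A$. So such a deformation is an element of $\Def_L(C)(A)$ together with liftings, up to scalars, of the three sections. By (F1) this functor is smooth over $\Def_L(C)$.
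\end{proof}

A smooth curve in $\pr3$ is \emph{$r$-subcanonical} if $\omega_C\simeq\ol_C(r)$. These curves form a locally closed subscheme of the Hilbert scheme, again defined by means of the relative Picard scheme.

\begin{cor}
Fix $r\geq46$. The schemes of smooth $r$-subcanonical curves in $\pr3$ satisfy Murphy's law.
\end{cor}

\begin{proof}
Take $k=4$ in \ref{model}. The general projection $Y\to\pr3$ is unramified outside a finite set, and the pairs of distinct points it identifies form a family of dimension at most one. The map $X\to\pr3$ is its base change by a finite morphism, so it has the same properties.

The bundle $L^n$ is very ample, since $L$ is ample and base point free and $\ol_X$ is $(n-1)$-regular. Containing a given pair of points therefore imposes two conditions on $|L^n|$. So a general $C\in|L^n|$ contains no identified pair and misses the ramification points; that is, $L$ embeds $C$ in $\pr3$.

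An $r$-subcanonical deformation of this space curve is an element of $\Def_L(C)(A)$ together with a lifting of $x_0,\dots,x_3$, up to a common scalar. Again this functor is smooth over $\Def_L(C)$.
\end{proof}

\subsection{An example}
We end with a case in which Proposition \ref{lift} can be applied by hand.

\begin{example}
Let $C$ be a general complete intersection of type $(10,37)$ in $\mathbb P(1,1,1,2)$, with coordinates $x_0,x_1,x_2,w$, and let $L=\ol_C(1)$. Then
\[
\omega_C\simeq L^{42},\qquad\deg L=185,\qquad g=3886,\qquad h^0(L)=3 .
\]
The section ring $\ov R$ is generated over $P=\C[x_0,x_1,x_2]$ by $w$ alone. So $\Omega_{\ov R/P}$ is spanned over $P$ by the exact forms $w^i\,dw=d(w^{i+1})/(i+1)$, and \eqref{span} holds with $W=\ov R_1$.

Hence every deformation of $(C,L)$ in $\ma S^{42}_{3886}(3)$ induces a flat deformation of $\ov R$, and is again a weighted complete intersection. In particular the stratum is smooth at $(C,L)$.

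To find its dimension, note that the surfaces of degree $10$ depend on $160$ parameters, and the curves of degree $37$ on one of them on $2994$. The automorphism group of the ambient space has dimension $15$. The component thus has dimension $3139$, while the determinantal estimate is $3\deg L-9=546$.

Without the condition $L^{42}\simeq\omega_C$, the plane model of $C$ moves in a smooth family with $3\deg L+g-9=4432$ moduli. It is the root condition which forces the section $w$, and with it the surface of degree $10$, to follow the curve.
\end{example}

\end{document}
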